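\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{As}[Prop]{Assumption}
\newtheorem{Th}[Prop]{Theorem}
\newtheorem{Rm}[Prop]{Remark}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Ex}[Prop]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\SSS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{Cov}

\begin{document}
\title{An Eckart--Young Theorem for Backward Nested Descriptors\\ with Inference in Arbitrary Dimension}
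\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Principal nested spheres (PNS), principal nested great spheres (PNGS) and nested Kendall shape spaces reduce dimension greedily, by one least squares fit after another. In Euclidean space this procedure returns the best subspace of every dimension, by Pythagoras' theorem. We show that on spheres and shape spaces it returns, in every dimension simultaneously, a descriptor whose expected squared distance to the data is within a universal constant factor of the best possible. This holds for every distribution, every ambient dimension and every choice among minimizers. For nondegenerate data the factor tends to one with the optimal residual variance, again uniformly in the ambient dimension. The proofs rest on a Pythagoras inequality for backward nested families. We deduce an oracle inequality for sample descriptors that is free of assumptions and of the ambient dimension. For data scattered around a latent sphere we obtain a central limit theorem and a nested two-sample test that remain valid when the dimension exceeds the sample size and the higher dimensional descriptors are not unique.
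\end{abstract}

\section{Introduction}

Principal component analysis (PCA) owes its standing to the theorem of \cite{EY36}: a single nested sequence of subspaces gives the best least squares approximation in every dimension. This paper determines how much of that theorem survives for the backward nested analogs of PCA on spheres and shape spaces, and draws the statistical consequences.

On a curved space, best approximations need not be nested. \emph{Forward} methods such as principal geodesic analysis \citep{F04} enforce nestedness by building subspaces through the Fr\'echet mean. The following well known example, cf.\ \cite{HHM10,HE18}, shows what this can cost.

\begin{Ex}\label{intro:ex}
Let $X$ be uniform on the equator of $\SSS^2$. The best circle is the equator, with expected squared distance $0$. The best points are the poles, with expected squared distance $\pi^2/4$. Hence every circle through a Fr\'echet mean misses the optimum by an infinite factor. A nested family with a finite factor must contain the equator, and its point then has expected squared distance $\pi^2/3$. So no nested method can guarantee a factor below $4/3$.
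\end{Ex}

\textbf{PCA read backward.} Euclidean PCA can be computed by fitting a hyperplane, projecting the data onto it, fitting a hyperplane within that one, and so on. \cite{MJD10} and \cite{DM14} argued that this is the description to carry over to non-Euclidean data. Its main instances are the \emph{principal nested spheres} (PNS) and \emph{principal nested great spheres} (PNGS) of \cite{JDM12}. They have been adapted to shape spaces \citep{DKLL19}, tori \citep{EHM18} and cones \citep{ZDW26}.

\textbf{Earlier theory.} \cite{HE18} introduced \emph{backward nested families of descriptors} (BNFDs), described such families for Kendall's shape spaces, and studied their consistency and asymptotic normality, in analogy to \cite{A63}. That theory says what sample descriptors converge to, when the dimension is fixed and all population descriptors are unique. It leaves two basic questions open.

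First, are the population descriptors any good? Only the first one is fitted to the data. A principal nested circle is the end product of a long chain of nonconvex fits to repeatedly projected data, and to our knowledge it has not been shown to compete with the best circle. Backward greedy procedures do not have this property in general. For $k$-median clustering they lose an unbounded factor \citep{CKY06}. Other authors have instead changed the problem: \cite{TKWM23} obtain exactly nested optimal great spheres by changing the loss, and \cite{P18} and \cite{SP25} optimize a joint criterion over flags.

Second, what happens in high dimension? PNS is applied to hundreds of observations of thousands of variables \citep{MDG25}. There, most of the fitted subspheres are not even unique. We know of no counterpart for PNS of the high dimensional theory of PCA, e.g.\ \cite{B03,JM09}.

\textbf{The obstacle and the results.} Each projection renormalizes the data. A datum that one fit has almost annihilated comes back with full weight, in an arbitrary direction, and can steer all later fits. Estimating this effect step by step yields only a factor that is polynomial in the ambient dimension. We show that in fact it does not accumulate. Write $R(p)$ for the expected squared geodesic distance from the data to a descriptor $p$, and $R^*_k$ for its infimum over all descriptors of the same type and dimension as $p_k$. For PNS, PNGS and nested shape spaces we prove the following.
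\begin{enumerate}[(i)]
\item There is a universal constant $C$ such that $R(p_k)\leq C R_k^*$ for every distribution, every BNFD $(p_k)_k$ and every $k$ (Theorem \ref{EY:thm}).
\item If the data have variance at least $\gamma$ in $k$ directions, then $R(p_k)\leq R_k^*+C_\gamma (R_k^*)^{3/2}$ (Theorem \ref{sharp:thm}).
\item Descriptors fitted to $n$ observations satisfy (i) up to an additive term of order $(k+1)^2\log(2n)/n$ (Theorem \ref{oracle:thm}).
\item If the data are a latent spherical variable plus noise of variance $o(n^{-1/2})$ in each direction, the low dimensional descriptors are asymptotically normal, with the same covariance as without noise (Theorem \ref{CLT:thm}). The total noise need not be small.
\end{enumerate}
No constant depends on the ambient dimension. Together with Example \ref{intro:ex}, statement (i) makes the superiority of backward nesting over nesting through the mean a theorem.

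The main tool is a \emph{Pythagoras inequality} (Theorem \ref{pyth:thm}). In Euclidean PCA, the covariance matrix equals the diagonal matrix of residual variances in the frame of removed directions. For great spheres we show that, up to a factor $5$, this persists as an inequality of quadratic forms. For small spheres there is one additional term.

\textbf{Limitations.} The constant that our proof gives in (i) is very large, and we do not know the best one. Statement (iv) does not reach the regime in which signal and noise eigenvalues are comparable. Variants of PNS that switch between great and small spheres along the way are not covered.

\textbf{The paper is organized as follows.} Section \ref{setup:scn} sets up the three types of BNFDs in common coordinates. Section \ref{tools:scn} provides the Pythagoras inequality, two further estimates and the assumptions for (iv). Section \ref{main:scn} contains the main results and the test, and Section \ref{appl:scn} applies them. The three longer proofs are in the Appendix.

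\section{Backward Nested Families of Spheres and Shape Spaces}\label{setup:scn}

\subsection{General Framework}

Let $\KK\in\{\RR,\CC\}$, $N\geq2$ and $\kappa\geq 1$. Matrices carry the real inner product $\langle y,y'\rangle=\operatorname{Re}\tr(y^*y')$ with norm $|y|$. For random matrices we write $\|Y\|=(\E|Y|^2)^{1/2}$, and $\|\cdot\|_\op$ is the operator norm. The data space is the sphere
\[
Q=\{y\in\KK^{N\times\kappa}:|y|=1\},
\]
with geodesic distance $\rho$ and chordal distance $\dist$, so that $\dist\leq\rho\leq\frac\pi2\dist$. We speak of \emph{spherical data} if $\KK=\RR$ and $\kappa=1$. For a $\KK$-linear subspace $V\subset\KK^N$ let $\Pi_V$ be the orthogonal projector, $\Pi_V^\perp=I-\Pi_V$ and $\SSS(V)=\{y\in Q:\Pi_Vy=y\}$.

\begin{Def}
For $1\leq d\leq N$, the space $\cP_d$ of \emph{descriptors of order $d$} consists of the sets $p=c+r\,\SSS(V)$ with $\dim V=d$, where
\begin{itemize}
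\item in the \emph{great case}, $c=0$ and $r=1$;
\item in the \emph{small case}, the data are spherical, $c\perp V$, $r>0$ and $|c|^2+r^2=1$.
\end{itemize}
For spherical data, $\cP_0$ is the set of points of $Q$. For a random element $X$ of $Q$ put
\[
R(p)=\E\big[\rho(X,p)^2\big],\qquad R_d^*=\inf_{p\in\cP_d}R(p).
\]
\end{Def}

\begin{Def}\label{BNFD:def}
A \emph{BNFD} of $X$ is a sequence $Q=p_N\supset p_{N-1}\supset\dots\supset p_1$ obtained as follows. Let $X_N=X$. Given $p_j$ and $X_j\in p_j$, the descriptor $p_{j-1}$ is any minimizer of $\E[\rho_{p_j}(X_j,s)^2]$ over $s\in\cP_{j-1}$ with $s\subset p_j$, where $\rho_{p_j}$ is the geodesic distance within $p_j$. Then $X_{j-1}$ is the point of $p_{j-1}$ nearest to $X_j$. For spherical data, a \emph{nested mean} $p_0$ is any Fr\'echet mean of $X_2$ on the circle $p_2$. A \emph{sample BNFD} $(\hat p_j)_j$ is a measurably selected BNFD of the empirical distribution of $n$ independent copies of $X$.
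\end{Def}

Minimizers exist by compactness. (In the small case, if a subsphere degenerated to a point is optimal, then $X_j$ is constant and every subsphere through that point is optimal.) By Lemma \ref{normal:lem} below, the nearest points are a.s.\ unique.

\subsection{PNS, PNGS and Kendall's Shape Spaces}

For spherical data, a descriptor of order $d\geq1$ is a sphere of dimension $d-1$. The small case is PNS and the great case is PNGS. These methods report $p_{N-1},\dots,p_2,p_0$ and omit the pair of points $p_1$.

For $\KK=\RR$, the sphere $Q$ is the pre-shape space of $N+1$ landmarks in $\RR^\kappa$, and $\Sigma_\kappa^{N+1}=Q/SO(\kappa)$. The group acts from the right and preserves every $\SSS(V)$, and $\SSS(V)/SO(\kappa)$ is a copy of $\Sigma_\kappa^{d+1}$. Distances to invariant sets and projections onto them descend to the quotient. The great case therefore describes the nested shape spaces $\Sigma_\kappa^{N+1}\supset\Sigma_\kappa^{N}\supset\cdots$ proposed by \cite{HE18}, including the non-manifold spaces with $\kappa\geq3$. For $\KK=\CC$ and $\kappa=1$ it describes nested complex projective subspaces of the planar shape space.

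\subsection{Coordinates Along a Family}

Write $p_j=c_j+r_j\SSS(V_j)$ and $\Pi_j=\Pi_{V_j}$. The step from $p_j$ to $p_{j-1}$ is given by a unit vector $v_j\in V_j$ and a latitude $\varphi_j\in(-\pi/2,\pi/2)$, which is zero in the great case:
\[
V_{j-1}=V_j\cap v_j^\perp,\qquad c_{j-1}=c_j+r_j\sin\varphi_j\,v_j,\qquad r_{j-1}=r_j\cos\varphi_j .
\]
Put $a_j=|\Pi_jX|$ and $Y_j=\Pi_jX/a_j$. Then $X_j=c_j+r_jY_j$. This is also the point of $p_j$ nearest to $X$, as observed for PNS by \cite{HE18}. Decompose
\begin{equation}\label{polar:eq}
Y_j=\sin\theta_j\,v_j\omega_j+\cos\theta_j\,Y_{j-1},
\end{equation}
where $\omega_j\in\KK^{1\times\kappa}$ is a unit row. For spherical data we take $\omega_j=1$ and $\theta_j\in[-\pi/2,\pi/2]$, otherwise $\theta_j\in[0,\pi/2]$. The residual of step $j$ is $r_j|\theta_j-\varphi_j|$. Set
\[
\beta_j=\E(\theta_j-\varphi_j)^2,\qquad b_j=r_j^2\beta_j,\qquad \delta_j=|X-X_j|,\qquad\Delta_j=\E\delta_j^2 .
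\]
Expanding squares gives, for every $y\in p_j$,
\begin{gather}
|X-y|^2=\delta_j^2+\frac{a_j}{r_j}|X_j-y|^2,\qquad \delta_j^2=|\Pi_j^\perp X-c_j|^2+(a_j-r_j)^2,\label{dist:eq}\\
r_j(a_j-r_j)=-\langle c_j,\Pi_j^\perp X-c_j\rangle-\delta_j^2/2 .\label{radial:eq}
\end{gather}
These identities hold for every descriptor, not only for those of a BNFD.

Finally, let $\Gamma=\E XX^*$ have eigenvalues $\lambda_1\geq\dots\geq\lambda_N$, with $\lambda_j=0$ for $j>N$, and put $\eps_k=\sum_{j>k}\lambda_j$. Note that $\eps_0=1$ and $\|z^*X\|^2=z^*\Gamma z$ for $z\in\KK^N$. Unless stated otherwise, $\lesssim$ means inequality up to a universal constant.

\section{Inequalities and Assumptions for the Main Results}\label{tools:scn}

\subsection{A Pythagoras Inequality}

\begin{Lem}\label{normal:lem}
For $2\leq j\leq N$ we have $\cos\theta_j>0$ a.s. For all $z\in\KK^N$ and $t\in\RR$, with $t=0$ in the great case,
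\begin{equation}\label{normal:eq}
\E\big\langle(\theta_j-\varphi_j)\,\omega_j,\;z^*Y_{j-1}-t\big\rangle=0 .
\end{equation}
Moreover,
\begin{equation}\label{eig:eq}
\beta_j\leq\frac{\pi^2}4\min_{v\in V_j,\,|v|=1}\|v^*Y_j\|^2 .
\end{equation}
\end{Lem}

\begin{proof}
We drop the index $j$ and may assume that $z$ is a unit vector in $V_{j-1}$. Replace $v$ by $v\cos s+z\sin s$. The resulting angle $\theta(s)$ is $1$-Lipschitz in $s$. Where $\cos\theta>0$, the derivative of $(\theta(s)-\varphi)^2$ at $0$ is $2(\theta-\varphi)\langle\omega,z^*Y_{j-1}\rangle$. Where $\cos\theta=0$ we have $|\theta(s)|=\pi/2-|s|$, so
\[
(\theta(s)-\varphi)^2=(\theta-\varphi)^2-2|\theta-\varphi||s|+s^2,\qquad |\theta-\varphi|>0 .
\]
By dominated convergence, the criterion has one-sided derivatives in the directions $\pm z$. Both are nonnegative, and their sum is $-4\E[|\theta-\varphi|;\cos\theta=0]$. Hence $\cos\theta>0$ a.s., and both derivatives vanish. This is (\ref{normal:eq}) for $t=0$. In the small case, varying $\varphi$ gives $\E(\theta-\varphi)=0$. For (\ref{eig:eq}), compare with the candidates $(v,0)$ and use $\arcsin s\leq\pi s/2$.
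\end{proof}

\begin{Th}[Pythagoras Inequality]\label{pyth:thm}
Let $1\leq d<D\leq N$ and $z\in\KK^N$. For $d\leq j\leq D$ put $g_j=(c_d-c_j)/r_j$ and $F_j=z^*(Y_j-g_j)$. For $j>d$ put $A_j^2=|z^*v_j|^2+|z^*g_{j-1}|^2$. Then
\begin{equation}\label{pyth:eq}
\|F_D\|^2+\frac15\sum_{j=d+1}^D\|F_{j-1}\sin\theta_j\|^2\;\leq\;\|z^*Y_d\|^2+5\sum_{j=d+1}^D\beta_jA_j^2 .
\end{equation}
In particular, in the great case,
\[
\E XX^*\;\preceq\;\E Y_dY_d^*+5\sum_{j>d}\beta_j\,v_jv_j^* .
\]
\end{Th}

\begin{proof}
Fix $j$ and drop it from $\theta,\varphi,\omega,v,A$. From (\ref{polar:eq}) and $g_j=\sin\varphi\,v+\cos\varphi\,g_{j-1}$ we obtain
\begin{equation}\label{rec:eq}
F_j=\cos\theta\,F_{j-1}+(\theta-\varphi)\,h(\theta)\,\omega .
\end{equation}
Here $(\theta-\varphi)h(\theta)=f(\theta)-f(\varphi)$ for $f(\theta)=z^*v\,\sin\theta+z^*g_{j-1}\cos\theta$, that is, $h(\theta)=\int_0^1f'(\varphi+s(\theta-\varphi))\,ds$. Since $|f'|,|f''|\leq A$, we have $|h|\leq A$ and $|h'|\leq A/2$. Thus for $|\theta|\leq\pi/2$,
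\[
|h(\theta)\cos\theta-h(0)|\leq A(1-\cos\theta)+A|\theta|/2\leq(1+\pi/4)\,A\,|\sin\theta| .
\]
With $u=|F_{j-1}\sin\theta|$, squaring (\ref{rec:eq}) gives
\begin{align*}
|F_j|^2-|F_{j-1}|^2-2\big\langle(\theta-\varphi)h(0)\omega,F_{j-1}\big\rangle
&\leq A^2(\theta-\varphi)^2+2(1+\pi/4)A|\theta-\varphi|\,u-u^2\\
&\leq5A^2(\theta-\varphi)^2-u^2/5,
\end{align*}
because $1+\frac54(1+\pi/4)^2<5$. The number $h(0)$ is not random, so the inner product has mean zero by (\ref{normal:eq}). Take expectations, sum over $j$ and note that $F_d=z^*Y_d$. In the great case all $g_j$ vanish, and $D=N$ gives the last assertion.
\end{proof}

For later use we record that $g_j$ lies in the span of $v_{d+1},\dots,v_j$, and that $|g_j|^2=1-r_d^2/r_j^2$.

\subsection{The Cost of a Single Step}

Call a datum \emph{lost} at order $j$ if $\delta_j\geq r_j/2$. As $j$ decreases, $\delta_j$ increases and $r_j$ decreases, so a lost datum stays lost. Let $\tau$ be the largest order at which $X$ is lost, with $\tau=0$ if there is none. Put
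\[
\Omega_j=\{\tau<j\},\qquad B_j=r_j^2\,\Prb(\tau\geq j),\qquad
T_d=\E\,\delta^2_{\max(\tau,d)}=\sum_{j>d}\E\big[\delta_{j-1}^2-\delta_j^2;\Omega_j\big],
\]
and $T_d=0$ for $d\geq N$. On $\Omega_j$ we have $1/2<a_j/r_j<3/2$, by (\ref{dist:eq}). On $\{\tau\geq d\}$ we have $r_d\leq r_\tau\leq2\delta_\tau$ and $\delta_d\leq\delta_\tau+2r_\tau\leq5\delta_\tau$. Hence
\begin{equation}\label{T:eq}
T_d\leq\Delta_d\leq25\,T_d,\qquad B_d\leq4\,T_d .
\end{equation}

\begin{Lem}\label{step:lem}
For $1\leq m<j\leq N$,
\begin{gather}
T_{j-1}-T_j\leq\tfrac32b_j,\qquad b_j\leq10\min\Big(\lambda_{m+1},\frac{\eps_m}{j-m}\Big)+\frac{3B_j}{j-m},\label{step:eq}\\
T_{j-1}+\eps_m\leq\Big(1+\frac{18}{j-m}\Big)(T_j+\eps_m).\label{crude:eq}
\end{gather}
\end{Lem}

\begin{proof}
The first bound follows from (\ref{dist:eq}) with $y=X_{j-1}$. For the second, choose $j-m$ orthonormal vectors $v\in V_j$ that are orthogonal to $m$ leading eigenvectors of $\Gamma$. On $\Omega_j$ we have $r_j|v^*Y_j|\leq2|v^*X|$. Therefore
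\[
\sum_vr_j^2\|v^*Y_j\|^2\leq4\min\big((j-m)\lambda_{m+1},\eps_m\big)+B_j ,
\]
and (\ref{eig:eq}) applies to the smallest summand. Finally, (\ref{crude:eq}) follows from (\ref{step:eq}) and (\ref{T:eq}).
\end{proof}

\subsection{Moving a Small Sphere into Another One}

\begin{Lem}\label{move:lem}
In the small case, let $1\leq k<N$, $p\in\cP_{k+1}$ and $q\in\cP_k$. There is $q'\in\cP_k$ with $q'\subset p$ and $\dist(y,q')\leq5\dist(y,q)$ for all $y\in p$.
\end{Lem}

\begin{proof}
Let $p=c+r\SSS(V)$. For $(v,t)\in V\times\RR$ consider
\[
H(x)=2r\langle x-c,v\rangle-t\big(|x-c|^2+r^2\big),\qquad x\in\RR^N .
\]
The restriction of $H$ to $Q$ is affine. The affine functions on $q$ form a space of dimension $k+1$, while $V\times\RR$ has dimension $k+2$. So $H$ vanishes on $q$ for some $(v,t)\neq0$. Then $v\neq0$, and we normalize $|v|=1$. Completing the square shows that $H$ has at most one zero if $|t|\geq1$. Hence $t=\sin\varphi$ with $|\varphi|<\pi/2$. Let $q'=\{c+rY\in p:\langle Y,v\rangle=t\}$.

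Take $y=c+rY\in p$ with $\langle Y,v\rangle=\sin\theta$, $|\theta|\leq\pi/2$. Then $\dist(y,q')=r\chi$ with $\chi=2\sin(|\theta-\varphi|/2)$. Put $\xi=\cos((\theta+\varphi)/2)$. Concavity of the cosine gives $\cos\varphi\leq2\xi$, and $|\theta+\varphi|+|\theta-\varphi|\leq\pi$ gives $\chi\leq2\xi$. Further,
\[
|H(y)|=2r^2\chi\xi,\qquad|\nabla H(y)|=2r|v-tY|=2r|Y-tv|\leq2r(\cos\varphi+\chi)\leq8r\xi .
\]
For $x\in q$ and $w=|x-y|/r$, expanding $0=H(x)$ around $y$ yields $2\chi\xi\leq8\xi w+w^2$. If $w\leq\chi$, then $w^2\leq2\xi w$ and so $\chi\leq5w$. If $w>\chi$ there is nothing to prove.
\end{proof}

\subsection{Assumptions for Asymptotic Normality}

The following assumptions are used only in Theorem \ref{CLT:thm} and Corollary \ref{test:cor}. In them, $\KK$, $\kappa$ and $k\geq2$ are fixed, whereas $N>k$ and the law of $X$ may depend on $n$ in any way. Let $U\subset\KK^N$ be a subspace of dimension $k$, unknown to the statistician. We identify it with $\KK^k$.

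\begin{As}\label{latent:as}
The \emph{latent variable} $Y^\circ=\Pi_UX/|\Pi_UX|$ has a law $\cL$ that does not depend on $n$, and for some $\alpha\in(0,1)$:
\begin{enumerate}[(i)]
\item $n\,\Prb(|\Pi_UX|<\alpha)\to0$;
\item $\sqrt n\,\|\Pi_U^\perp\Gamma\Pi_U^\perp\|_\op\to0$;
\item there is no nonzero $(u,t)\in U\times\RR$, with $t=0$ in the great case, such that $u^*Y^\circ\in t\cdot[1,1/\alpha]$ a.s.
\end{enumerate}
\end{As}

In the great case, (iii) only says that $\cL$ is not carried by a descriptor of lower order. In the small case it holds for every $\alpha$ if $\cL$ is not carried by a closed hemisphere, and for $\alpha$ near $1$ if $\cL$ is not carried by a subsphere.

By the \emph{lower family} we mean $(p_{k-1},\dots,p_2,p_0)$ for spherical data and $(p_{k-1},\dots,p_1)$ otherwise. The next assumption is the classical regularity condition. It concerns only the fixed law $\cL$ on $\SSS(U)$.

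\begin{As}\label{regular:as}
The lower family of $\cL$ is unique, and in each of its steps the criterion has a positive definite Hessian at the minimizer. The support of $\cL$ contains no point at which one of the projections is undefined, and no point that is projected to the antipode of $p_0$ on $p_2$.
\end{As}

Choose local coordinates $\vartheta=(\vartheta_1,\dots,\vartheta_{k-1})$ for lower families in $\SSS(U)$ such that $\vartheta_1,\dots,\vartheta_l$ are coordinates for the first $l$ descriptors. Let $\vartheta^\circ$ represent the lower family of $\cL$. The squared residual $L_l(\vartheta,y)$ of $y$ in the $l$-th step is smooth for $\vartheta$ near $\vartheta^\circ$ and $y$ near the support of $\cL$. Put
\[
\psi=(\partial L_l/\partial\vartheta_l)_{l=1}^{k-1},\qquad J=\E\,\partial_\vartheta\psi(\vartheta^\circ,Y^\circ).
\]
The matrix $J$ is block triangular with the Hessians on its diagonal, so it is invertible.

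\section{The Main Results}\label{main:scn}

\subsection{Approximation Theorems}

\begin{Th}[Eckart--Young Theorem]\label{EY:thm}
There is a universal constant $C$ with the following property. In the great case and in the small case, for all $\KK,N,\kappa$ and every distribution on $Q$, every BNFD satisfies
\[
R(p_k)\leq C\,R_k^*\qquad\mbox{for all }k=1,\dots,N .
\]
For spherical data this also holds for the nested mean, $k=0$.
\end{Th}

\begin{proof}
In the Appendix we show that in both cases
\begin{equation}\label{core:eq}
\Delta_k\lesssim\eps_k\qquad(1\leq k\leq N).
\end{equation}
Recall that $R(p_k)\leq\frac{\pi^2}4\Delta_k$. If a set $q$ lies in $\SSS(V)$ with $\dim V=d$, then $R(q)\geq\E|\Pi_V^\perp X|^2\geq\eps_d$, by the Euclidean Eckart--Young theorem. This proves the great case for $k\geq1$.

In the small case let $1\leq k<N$ and $q\in\cP_k$. The linear span of $q$ has dimension at most $k+1$, so $\Delta_{k+1}\lesssim\eps_{k+1}\leq R(q)$. Apply Lemma \ref{move:lem} with $p=p_{k+1}$. As $q'$ is a candidate for $p_k$,
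\begin{equation}\label{last:eq}
b_{k+1}\lesssim\E\dist(X_{k+1},q')^2\lesssim\E\dist(X_{k+1},q)^2\lesssim\Delta_{k+1}+R(q)\lesssim R(q).
\end{equation}
Hence $\Delta_k\leq2\Delta_{k+1}+2b_{k+1}\lesssim R(q)$.

For $k=0$ let $q$ be a point, and let $q'$ be a nearest point of $p_2$. Then $|y-q'|\leq2|y-q|$ for $y\in p_2$, and $\Delta_2\lesssim\eps_2\leq R(q)$. The same argument applies.
\end{proof}

\begin{Th}[Asymptotic Exactness]\label{sharp:thm}
Let $\Sigma=\E XX^*$ in the great case and $\Sigma=\cov X$ in the small case. Let $1\leq k<N$ and suppose that the $k$-th largest eigenvalue of $\Sigma$ is at least $\gamma>0$. Then every BNFD satisfies
\[
R(p_k)\leq R_k^*+C_\gamma\,(R_k^*)^{3/2},
\]
where $C_\gamma$ depends only on $\gamma$.
\end{Th}

The proof is in the Appendix. It shows more: for small $R_k^*$, the descriptor $p_k$ is within Hausdorff distance $C_\gamma R_k^*$ of every optimal descriptor, although the data are at root mean square distance of order $(R_k^*)^{1/2}$ from both.

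\subsection{Statistical Theorems}

\begin{Th}[Oracle Inequality]\label{oracle:thm}
There is a universal constant $C$ such that, for every distribution on $Q$, every $k$ as in Theorem \ref{EY:thm} and every $t\geq1$, with probability at least $1-2e^{-t}$,
\[
R(\hat p_k)\leq C\Big(R_k^*+\frac{(k+1)^2\log(2n)+t}n\Big).
\]
\end{Th}

\begin{proof}
Write $s_n$ for the fraction, and $\E_n,\Prb_n,R_n$ for the empirical versions of $\E,\Prb,R$. Fix $q\in\cP_k$ with $R(q)\leq R_k^*+1/n$, and let $X'$ be a measurably chosen point of $q$ nearest to $X$. We claim that with probability at least $1-e^{-t}$,
\begin{equation}\label{VC:eq}
\E\dist(X',p)^2\lesssim\E_n\dist(X',p)^2+s_n\qquad\mbox{for all }p\in\cP_k .
\end{equation}
For $k=0$ this is trivial. Otherwise, for $p=c+r\SSS(V)$ and $x\in Q$ we have $\dist(x,p)^2=2-2\langle x,c\rangle-2r|\Pi_Vx|$. With $l(x)=2-s-2\langle x,c\rangle$ it follows that
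\[
\{x\in q:\dist(x,p)^2>s\}=\{l>0\}\cap\{l^2-4r^2|\Pi_Vx|^2>0\}.
\]
On $q$, both defining functions lie in a real vector space of dimension at most $(k+1)^2$ that does not depend on $p$ or $s$. In the small case it consists of the polynomials of degree at most two on the affine hull of $q$. In the great case, with $q=\SSS(V')$, it is spanned by the constants and the functions $\tr(x^*Hx)$, where $H$ is self-adjoint on $V'$. By Sauer's lemma, the shatter coefficient $\mathcal S$ of these sets on $2n$ points is at most $(2n+1)^{2(k+1)^2}$.

The relative deviation inequality of Vapnik and Chervonenkis \citep[Theorem 5.1]{BBL05} states that, with probability at least $1-e^{-t}$, every set $A$ of the class satisfies $\Prb A-\Prb_nA\leq2\big(\Prb A\,(\log(4\mathcal S)+t)/n\big)^{1/2}$. Hence $\Prb A\lesssim\Prb_nA+s_n$. Integrating over $s\in[0,4]$ gives (\ref{VC:eq}).

By Bernstein's inequality, $R_n(q)\lesssim R(q)+t/n$ with probability at least $1-e^{-t}$. By Theorem \ref{EY:thm} for the empirical distribution, $R_n(\hat p_k)\lesssim R_n(q)$. On the intersection of the two events,
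\[
R(\hat p_k)\lesssim R(q)+\E\dist(X',\hat p_k)^2\lesssim R(q)+R_n(q)+R_n(\hat p_k)+s_n\lesssim R_k^*+s_n .\qedhere
\]
\end{proof}

For limit theorems we need to know that the upper part of a BNFD removes noise and nothing else. The next proposition, proved in the Appendix, holds for an arbitrary distribution and will be applied to the empirical one. Its error bound involves the noise variance per direction, not the total noise variance.

\begin{Prop}\label{stab:prop}
Let $\dim U=k<N$, let $|\Pi_UX|\geq\alpha>0$ a.s., and put $Y^\circ=\Pi_UX/|\Pi_UX|$. Suppose that for some $\gamma>0$ and all $(u,t)\in U\times\RR$, with $t=0$ in the great case,
\begin{equation}\label{nondeg:eq}
\E\min_{1\leq w\leq1/\alpha}|u^*Y^\circ-tw|^2\geq\gamma\,(|u|^2+t^2).
\end{equation}
There is $C$, depending only on $k,\alpha,\gamma$, such that the following holds. If $\Gamma$ has rank at most $n$ and $\nu=\|\Pi_U^\perp\Gamma\Pi_U^\perp\|_\op\leq1/(C\log(2n))$, then for every BNFD there is a linear isometry $O:V_k\to U$ such that the similarity $\iota(y)=O(y-c_k)/r_k$ from $p_k$ onto $\SSS(U)$ satisfies
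\[
\|\iota(X_k)-Y^\circ\|\leq C\nu,\qquad\sup_{y\in p_k}|\iota(y)-\Pi_Uy|\leq C\nu,\qquad\sup_{y\in p_k}|\Pi_U^\perp y|\leq C\sqrt\nu .
\]
\end{Prop}

\begin{Th}[Central Limit Theorem]\label{CLT:thm}
Under Assumptions \ref{latent:as} and \ref{regular:as}, consider any sample BNFD. With probability tending to one there is a similarity $\iota_n:\hat p_k\to\SSS(U)$ with
\[
\sup_{y\in\hat p_k}|\iota_n(y)-\Pi_Uy|=o_P(n^{-1/2}),\qquad\sup_{y\in\hat p_k}|\Pi_U^\perp y|=o_P(n^{-1/4}),
\]
such that the coordinates $\hat\vartheta$ of the image of the sample lower family under $\iota_n$ satisfy
\[
\sqrt n\,(\hat\vartheta-\vartheta^\circ)=-J^{-1}\frac1{\sqrt n}\sum_{i=1}^n\psi(\vartheta^\circ,Y_i^\circ)+o_P(1)\;\to\;\mathcal N\big(0,\,J^{-1}\cov[\psi(\vartheta^\circ,Y^\circ)]\,J^{-T}\big)
\]
in distribution. Here $Y_i^\circ$ is the latent variable of the $i$-th observation. In particular, for spherical data with latent nested mean $\mu^\circ$, the vector $\sqrt n\,(\Pi_U\hat p_0-\mu^\circ)$ is asymptotically normal.
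\end{Th}

\begin{proof}
We first verify the hypotheses of Proposition \ref{stab:prop} for the empirical distribution. With probability tending to one, all observations satisfy $|\Pi_UX|\geq\alpha$. For $\cL$, the left side of (\ref{nondeg:eq}) is continuous and positive on the unit sphere of pairs $(u,t)$, by Assumption \ref{latent:as}(iii). Its empirical version converges uniformly there. So (\ref{nondeg:eq}) holds with a fixed $\gamma$, with probability tending to one. The empirical second moment matrix has rank at most $\kappa n$.

Let $\nu$ and $\hat\nu$ be the population and empirical values of $\|\Pi_U^\perp\Gamma\Pi_U^\perp\|_\op$. We use the intrinsic matrix Chernoff bound \citep[Theorem 7.2.1]{T15}: if $Z$ is a sum of independent positive semidefinite matrices of norm at most one and $\E Z\preceq M$, then
\[
\E\|Z\|_\op\leq(e-1)\|M\|_\op+\log\big(2\tr M/\|M\|_\op\big).
\]
Taking for $M$ the sum of $n\Pi_U^\perp\Gamma\Pi_U^\perp$ and a projector of rank one gives $\E\hat\nu\lesssim\nu+\log(2n)/n$. Thus $\hat\nu=o_P(n^{-1/2})$.

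Proposition \ref{stab:prop} now provides $\iota_n$ and the first two assertions. Let $\tilde Y_i$ be the image under $\iota_n$ of the projection of the $i$-th observation to $\hat p_k$. Then $\sum_i|\tilde Y_i-Y_i^\circ|^2\leq C^2n\hat\nu^2=o_P(1)$, whence
\begin{equation}\label{close:eq}
\max_i|\tilde Y_i-Y_i^\circ|=o_P(1),\qquad\frac1n\sum_i|\tilde Y_i-Y_i^\circ|=o_P(n^{-1/2}).
\end{equation}
Definition \ref{BNFD:def} is equivariant under similarities, so $\hat\vartheta$ is a lower family of $\tilde Y_1,\dots,\tilde Y_n$.

The rest is the standard argument for stacked estimating equations, e.g.\ \cite{NM94}. Suppose that the first $l-1$ descriptors are consistent. The projection onto the last of them is uniformly continuous in the descriptors and the datum, near $\vartheta^\circ$ and the support of $\cL$. By (\ref{close:eq}) and the uniform law of large numbers, the $l$-th sample criterion converges uniformly on its compact parameter set. Its limit has a unique minimizing descriptor, so the $l$-th descriptor is consistent. By induction, $\hat\vartheta\to\vartheta^\circ$ in probability. Hence $\sum_i\psi(\hat\vartheta,\tilde Y_i)=0$ with probability tending to one. Since $\psi$ is Lipschitz near the support, (\ref{close:eq}) gives $n^{-1}\sum_i\psi(\hat\vartheta,Y_i^\circ)=o_P(n^{-1/2})$. A Taylor expansion at $\vartheta^\circ$, where $\E\psi=0$, completes the proof.
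\end{proof}

\subsection{A Nested Two-Sample Test in Arbitrary Dimension}

Consider two independent samples of spherical data, of sizes $n_1,n_2$ with $n_1/n_2$ tending to a limit in $(0,\infty)$. Suppose that both satisfy Assumptions \ref{latent:as} and \ref{regular:as} with the same $U$, and with latent nested means $\mu_1^\circ,\mu_2^\circ$. We wish to test
\[
H_0:\mu_1^\circ=\mu_2^\circ\qquad\mbox{versus}\qquad H_1:\mu_1^\circ\neq\mu_2^\circ .
\]
Fit the pooled sample down to order $k$ and identify $\hat p_k$ with $\SSS^{k-1}\subset\RR^k$ by any similarity. Then continue with each sample separately. This gives nested means $\hat\mu_1,\hat\mu_2\in\RR^k$. Let $\hat\Sigma_1,\hat\Sigma_2$ be the plug-in estimates of their asymptotic covariance matrices, computed from the projected data with the formula of Theorem \ref{CLT:thm} and the delta method. Put
\[
T^2=(\hat\mu_1-\hat\mu_2)^T\big(\hat\Sigma_1/n_1+\hat\Sigma_2/n_2\big)^-(\hat\mu_1-\hat\mu_2),
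\]
where $(\cdot)^-$ inverts the $k-1$ largest eigenvalues and replaces the smallest by zero.

\begin{Cor}\label{test:cor}
If both asymptotic covariance matrices have rank $k-1$, then under $H_0$ the statistic $T^2$ converges in distribution to $\chi^2_{k-1}$.
\end{Cor}

\begin{proof}
Apply Proposition \ref{stab:prop} to the pooled empirical distribution. This gives (\ref{close:eq}) for both samples with a common $\iota_n$. The plug-in matrices are empirical second moments of the influence functions of the nested means. They do not depend on the coordinates $\vartheta$ and are equivariant under rotations, so we may compute $T^2$ using $\iota_n$. By the proof of Theorem \ref{CLT:thm}, $\hat\mu_1$ and $\hat\mu_2$ are asymptotically independent and normal. Under $H_0$, both limiting covariance matrices have the tangent space at $\mu_1^\circ$ as their range. The plug-in estimates are consistent by (\ref{close:eq}) and continuity of $\psi$ and $\partial_\vartheta\psi$.
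\end{proof}

\section{Applications}\label{appl:scn}

\textbf{Isotropic noise.} Let $\xi$ be standard normal in $\RR^{N-k}$, let $\sigma>0$ be fixed, and let $X$ be the normalization of $(Y^\circ,\sigma\xi/\sqrt{N-k})$. The noise has the same order of magnitude as the signal. For $N-k\geq2$ no flag of subspaces is invariant under all orthogonal transformations of the noise coordinates. So the population BNFD is not unique, and limit theorems for the whole family do not apply, even for fixed $N$. On the other hand, $\|\Pi_U^\perp\Gamma\Pi_U^\perp\|_\op\leq\sigma^2/(N-k)$. Parts (i) and (ii) of Assumption \ref{latent:as} therefore hold for every $\alpha<(1+\sigma^2)^{-1/2}$ as soon as $N/\sqrt n\to\infty$. This is the growth condition familiar from Euclidean factor models \citep{B03}. It allows $N$ to be arbitrarily much larger than $n$.

\textbf{Local minimizers.} In practice, each step is computed by local optimization. The proof of (\ref{core:eq}) uses nothing about the steps beyond Lemma \ref{normal:lem}. That lemma holds for every local minimizer that is at least as good as the great subsphere orthogonal to a bottom eigenvector of $\E Y_jY_j^*$ on $V_j$. Thus, for $k\geq1$, Theorem \ref{EY:thm} in the great case holds for descent methods that start from this eigenvector and end in a local minimum. In the small case, the bound for $p_k$ needs global optimality only in the single step from order $k+1$ to order $k$.

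\section{Appendix}

\subsection{Completing the Proof of Theorem \ref{EY:thm}}

We prove (\ref{core:eq}). By (\ref{T:eq}) it suffices to show that $T_k\lesssim\eps_k$. If $\eps_k=0$, this follows from (\ref{crude:eq}) with $m=k$. Otherwise let $m$ be the smallest index in $\{0,\dots,k\}$ with $\eps_m\leq2\eps_k$. If $m=0$, then $\eps_k\geq1/2$ and the claim is trivial. So let $m\geq1$, and put
\[
i=k-m+1,\qquad\eps=\eps_m,\qquad\lambda=\frac\eps{2i}.
\]
Then $\lambda_m\geq\lambda$, because $i\lambda_m\geq\eps_{m-1}-\eps_k>\eps_k\geq\eps/2$. Let $U$ be spanned by $m$ leading eigenvectors of $\Gamma$. For a subspace $W$ put $\zeta(W)=\tr(\Pi_W\Gamma\Pi_U^\perp)\geq0$. These numbers sum to at most $\eps$ over mutually orthogonal subspaces.

The crucial lemma concerns a block of steps during which the radius changes little. It says that, apart from the noise $\zeta(W)$ that the block removes, the data not yet lost bear only a small share of the residual variance of the block.

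\begin{Lem}\label{block:lem}
Let $0<\eta\leq1/2$ and $1\leq d<D\leq N$ with $r_d^2\geq(1-\eta)r_D^2$, and let $M\geq\max(T_d,\lambda)$. Put $\ell=D-d$, $b=\max_{d<j\leq D}b_j$ and $W=V_D\cap V_d^\perp$. Then
\[
T_d-T_D\lesssim\zeta(W)+b\Big(\eta\ell+\frac M{\eta\lambda}\Big).
\]
\end{Lem}

\begin{proof}
\emph{Reduction to a trace.} Let $g_j$ be as in Theorem \ref{pyth:thm}, so that $g_j\in W$ and $|g_j|^2\leq\eta$. Put
\[
Z=\Pi_W(X_D-X_d)=r_D(\Pi_WY_D-g_D),\qquad a=r_D|\Pi_dY_D| .
\]
Then $|X_D-X_d|^2=|Z|^2+(a-r_d)^2$ and $a^2-r_d^2=|r_Dg_D|^2-|Z+r_Dg_D|^2$. Hence $|a-r_d|\leq2r_D|Z|/r_d$ and $|X_D-X_d|\leq3|Z|$. By (\ref{dist:eq}),
\begin{equation}\label{trace:eq}
T_d-T_D\leq\E[\delta_d^2-\delta_D^2;\Omega_D]\lesssim\E[|Z|^2;\Omega_D].
\end{equation}

\emph{Near orthogonality.} Let $x\in W$ and $y\in V_d$. Apply (\ref{pyth:eq}) to $z=x+y$ and multiply by $r_D^2$. Since $r_D^2\beta_j\leq2b$, we get
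\[
\|x^*Z+y^*X_D\|^2\leq\|y^*X_D\|^2+L(y)+10b\big(|x|^2+\Phi(x)\big).
\]
Here $\Phi(x)=\sum_{j=d+1}^D|x^*g_{j-1}|^2$ is a quadratic form of trace at most $\eta\ell$, and
\begin{equation}\label{L:eq}
L(y)=\E\big[r_D^2|\Pi_WY_D|^2\,|y^*Y_d|^2\big]\leq4\eta\|y^*X_d\|^2+2\,\E\big[|Z|^2|y^*Y_d|^2\big].
\end{equation}
The last bound uses $r_D^2|\Pi_WY_D|^2\leq2|Z|^2+4\eta r_d^2$. Setting $y=0$, and then replacing $x$ by its real multiples, yields
\begin{equation}\label{orth:eq}
\|x^*Z\|^2\leq10b\big(|x|^2+\Phi(x)\big),\qquad\big(\E\langle x^*Z,y^*X_D\rangle\big)^2\leq10b\big(|x|^2+\Phi(x)\big)L(y).
\end{equation}

\emph{Exceptional directions.} Define a quadratic form on $\KK^N$ by
\[
\Psi(u)=\|u^*(X-X_d)\|^2+\|u^*\Pi_d(X_D-X_d)\|^2+\E\big[|Z|^2|u^*Y_d|^2\big]+\E\big[|u^*(X-c_d)|^2;\Omega_D^c\big].
\]
We have $|Z|\leq|X_D-X_d|\leq2\delta_d$, and $|X-c_d|\leq\delta_d+r_d\leq3\delta_d$ on $\Omega_D^c$. So $\Psi$ has trace at most $18\Delta_d\leq450M$. Let $W'$ be the subspace of those $x\in W$ for which
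\begin{itemize}
\item $x$ is orthogonal to $g_D$ and to all eigenvectors of $\Phi$ with eigenvalue above $1$, and
\item $\Pi_Ux$ is orthogonal to $c_d$ and to all eigenvectors of $\Psi$ with eigenvalue above $\eta\lambda$.
\end{itemize}
The codimension of $W'$ in $W$ is at most $2+\eta\ell+450M/(\eta\lambda)$. As $M/(\eta\lambda)\geq2$, the first bound in (\ref{orth:eq}) shows that an orthonormal basis of the complement of $W'$ in $W$ contributes $\lesssim b(\eta\ell+M/(\eta\lambda))$ to the right side of (\ref{trace:eq}).

\emph{The other directions.} Let $x\in W'$ be a unit vector. Put $u=\Pi_Ux$, $y=\Pi_du$, $s_1=\|u^*X\|$ and $s_2=\|(x-u)^*X\|$. Since $s_1^2\geq\lambda|u|^2$, we have $\Psi(u)\leq\eta s_1^2$. Since $u\perp c_d$, we have $y^*X_d=u^*X_d$. Therefore, using also (\ref{L:eq}),
\begin{gather*}
\|y^*X_d-u^*X\|\leq\sqrt\eta\,s_1,\qquad\|y^*X_D-u^*X\|\leq2\sqrt\eta\,s_1,\\
\E[|u^*X|^2;\Omega_D^c]\leq\eta s_1^2,\qquad L(y)\leq18\eta s_1^2 .
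\end{gather*}
With (\ref{orth:eq}) and $\Phi(x)\leq1$ this gives
\[
\E\big[\langle x^*Z,u^*X\rangle;\Omega_D\big]\leq\sqrt{20b}\,\big(\sqrt{18}+2+1\big)\sqrt\eta\,s_1\leq33\sqrt{\eta b}\,s_1 .
\]
On the other hand, $x\perp g_D$ implies $x^*Z=(r_D/a_D)\,x^*X$, and $2/3<r_D/a_D<2$ on $\Omega_D$. So the left side is at least $\frac23(1-\eta)s_1^2-2s_1s_2$. We conclude that $s_1\leq6s_2+99\sqrt{\eta b}$, whence
\[
\E\big[|x^*Z|^2;\Omega_D\big]\leq4(s_1+s_2)^2\lesssim x^*\Gamma\Pi_U^\perp x+\eta b .
\]
An orthonormal basis of $W'$ thus contributes $\lesssim\zeta(W)+\eta b\ell$.
\end{proof}

Next we combine blocks into phases. In each phase, the excess of the order over $m$ is halved.

\begin{Lem}\label{phase:lem}
Let $\sigma$ be a positive multiple of $4$ with $m+\sigma<N$. Put
\[
M_\sigma=T_{m+\sigma}+\eps,\qquad\eta_\sigma=\Big(\frac{M_\sigma}{\lambda\sigma}\Big)^{1/3},\qquad\Lambda_\sigma=\lambda_{m+\sigma/2+1},
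\]
and let $W_\sigma$ be spanned by the $v_j$ with $m+\sigma<j\leq\min(N,m+2\sigma)$. There is a universal constant $C_0$ such that, if $\eta_\sigma\leq1/2$,
\[
T_{m+\sigma}-T_{m+2\sigma}\leq C_0\big(\zeta(W_\sigma)+\sigma\Lambda_\sigma+\eta_\sigma M_\sigma\big).
\]
\end{Lem}

\begin{proof}
We drop the index $\sigma$. By (\ref{step:eq}) with $m+\sigma/2$ in place of $m$, every step $j>m+\sigma$ satisfies $b_j\lesssim\Lambda+B_j/\sigma$.

Start with $D_1=\min(N,m+2\sigma)$. Given $D_t$, let $d_t$ be the smallest index in $[m+\sigma,D_t]$ with $r_{d_t}^2\geq(1-\eta)r_{D_t}^2$. If $d_t=m+\sigma$, stop. Otherwise put $D_{t+1}=d_t-1$, so that $r_{D_{t+1}}^2<(1-\eta)r_{D_t}^2$. This divides the phase into possibly empty blocks, from order $D_t$ to order $d_t$, separated by the single steps $j=d_t$.

For $d_t\leq j\leq D_t$ we have $B_j\leq B^{(t)}:=r_{D_t}^2\Prb(\tau\geq d_t)$. By (\ref{T:eq}), $B^{(t)}\leq2B_{d_t}\leq8M$. Further, fix an outcome with $\tau\geq m+\sigma$ and let $t_0$ be the first $t$ with $d_t\leq\tau$. Then
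\[
\sum_{t:\,d_t\leq\tau}r_{D_t}^2\leq\frac{r_{D_{t_0}}^2}\eta\leq\frac{2r_\tau^2}\eta\leq\frac{8\delta_\tau^2}\eta .
\]
Taking expectations gives $\sum_tB^{(t)}\leq8M/\eta$.

Let $\ell_t=D_t-d_t$ and $W_t=V_{D_t}\cap V_{d_t}^\perp$. Taking the better of (\ref{step:eq}) and Lemma \ref{block:lem},
\begin{align*}
T_{d_t}-T_{D_t}&\lesssim\zeta(W_t)+\Big(\Lambda+\frac{B^{(t)}}\sigma\Big)\min\Big(\ell_t,\;\eta\ell_t+\frac M{\eta\lambda}\Big)\\
&\leq\zeta(W_t)+\Lambda\ell_t+\frac{B^{(t)}}\sigma\Big(\eta\ell_t+\frac M{\eta\lambda}\Big).
\end{align*}
The single step following the block contributes $\lesssim\Lambda+B^{(t)}/\sigma$, and $1\leq M/(\eta\lambda)$. There are at most $\sigma$ steps in all, so the total is
\[
\lesssim\zeta(W)+\sigma\Lambda+\eta M+\frac{M^2}{\sigma\eta^2\lambda}.
\]
The last term equals $\eta M$.
\end{proof}

\textbf{Showing (\ref{core:eq}).} Put $C_1=6C_0$ and $C_2=e^{18}(C_1+1)$. Choose a multiple $K$ of $4$ so large that $\eta_0=(2C_2/K)^{1/3}$ satisfies $\eta_0\leq1/2$ and $5C_2\eta_0\leq1$. Let $\sigma_l=2^lKi$ for $l\geq0$. We show by downward induction on $l$ that
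\begin{equation}\label{ind:eq}
T_{m+\sigma_l}\leq C_1\eps .
\end{equation}
This is trivial if $m+\sigma_l\geq N$. Suppose that it holds for all indices above $l$, and let $l'\geq l$ with $m+\sigma_{l'}<N$. By (\ref{crude:eq}),
\[
M_{\sigma_{l'}}\leq e^{18}(T_{m+2\sigma_{l'}}+\eps)\leq C_2\eps .
\]
As $\lambda=\eps/(2i)$, it follows that $\eta_{\sigma_{l'}}\leq2^{-l'/3}\eta_0$. So Lemma \ref{phase:lem} applies to all these $l'$, and we sum its bounds. The terms $\zeta(W_\sigma)$ sum to at most $\eps$. The terms $\sigma\Lambda_\sigma$ sum to at most $4\eps$, because $\sigma\Lambda_\sigma\leq4\sum_{m+\sigma/4<j\leq m+\sigma/2}\lambda_j$ and these ranges of $j$ are disjoint. The terms $\eta_\sigma M_\sigma$ sum to at most $5\eta_0C_2\eps\leq\eps$. This proves (\ref{ind:eq}).

It remains to descend from order $m+Ki$ to order $k=m+i-1$. By (\ref{crude:eq}) and (\ref{ind:eq}) with $l=0$,
\[
T_k\leq(C_1+1)\,\eps\prod_{s=i}^{Ki}\Big(1+\frac{18}s\Big)\leq(C_1+1)(eK)^{18}\eps .
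\]
Since $\eps\leq2\eps_k$ and $K$ is universal, the proof is complete.\qed

\subsection{Proof of Theorem \ref{sharp:thm}}

In this subsection constants may depend on $\gamma$, and we write $\eps=R_k^*$. By Theorem \ref{EY:thm} we may assume that $\eps$ is positive and small. In the small case, every descriptor $q$ of radius $r$ satisfies $\gamma\leq\E|X-c|^2\leq(r+\sqrt{R(q)})^2$. So descriptors with $R(q)\lesssim\eps$ have $r\gtrsim1$, and the infimum $R_k^*$ is attained.

Call $q=c+r\SSS(V)\in\cP_k$ \emph{nearly stationary} if $R(q)\lesssim\eps$ and $Z_q=\Pi_V^\perp X-c$ satisfies
\begin{equation}\label{stat:eq}
\big|\E\langle x^*Z_q,\,y^*X+t\rangle\big|\lesssim\eps
\end{equation}
for all $x\perp V$, $y\in V$ and $t\in\RR$ of norm at most one, with $t=0$ in the great case.

\textbf{Nearly stationary descriptors are close to each other.} From (\ref{stat:eq}) and $\E|Z_q|^2\lesssim\eps$ we get $\|\Pi_V^\perp\Sigma\|_\op\lesssim\eps$, and in the small case $|\Pi_V^\perp\E X-c|\lesssim\eps$. If $U$ is spanned by $k$ leading eigenvectors of $\Sigma$, then
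\[
\|\Pi_V-\Pi_U\|_\op=\|\Pi_V^\perp\Pi_U\|_\op\leq\|\Pi_V^\perp\Sigma\|_\op/\gamma\lesssim\eps .
\]
Thus $V$, $c$ and $r$ are determined up to $O(\eps)$. Any two nearly stationary descriptors have Hausdorff distance $O(\eps)$, so their values of $\sqrt R$ differ by $O(\eps)$. It remains to show that the optimal descriptors and $p_k$ are nearly stationary.

\textbf{Optimal descriptors.} Let $q$ be optimal, $a=|\Pi_VX|$ and $\delta=\dist(X,q)$, so that $\cos\rho(X,q)=\langle X,c\rangle+ra$. Let $x\perp V$ and $y\in V$ be unit vectors. We vary $q$ in two ways: by the rotation with generator $xy^*-yx^*$, and, in the small case, by moving $c$ to $c+sx$ and adjusting $r$. On $\{\delta<r/2\}$ the respective derivatives of $\cos\rho(X,q)$ are
\[
\frac ra\Big\langle y^*X,\;x^*X-\frac ar\,x^*c\Big\rangle\qquad\mbox{and}\qquad x^*X-\frac ar\,x^*c .
\]
By (\ref{radial:eq}), $x^*X-(a/r)x^*c=\tilde x^*Z_q+O(\delta^2)$ with $\tilde x=x+(x^*c)c/r^2$. Hence the derivative of $\rho(X,q)^2$ is $-2\langle\tilde x^*Z_q,G\rangle+O(\delta^2)$, where $G=y^*X$ and $G=1$, respectively. On $\{\delta\geq r/2\}$, the difference quotients of $\rho(X,q)^2$ and the term $\langle\tilde x^*Z_q,G\rangle$ are bounded, hence $O(\delta^2)$. Minimality of $q$ gives $|\E\langle\tilde x^*Z_q,G\rangle|\lesssim\eps$. The map $x\mapsto\tilde x$ is a bijection of $V^\perp$ with $|\tilde x|\geq|x|$, so (\ref{stat:eq}) follows.

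\textbf{The descriptor $p_k$.} By Theorem \ref{EY:thm}, $\Delta_j\lesssim\eps$ and $r_j\gtrsim1$ for $j\geq k$. By (\ref{step:eq}), with $m=k$ in the great case, and with $m=k+1$ together with (\ref{last:eq}) in the small case,
\begin{equation}\label{beta:eq}
\beta_j\lesssim\frac\eps{j-k}\qquad(j>k).
\end{equation}
In the great case, apply (\ref{pyth:eq}) with $d=k$, $D=N$ and $z=sx+y$ for all real $s$. This gives
\[
\big(\E\langle x^*X,y^*X\rangle\big)^2\leq5\max_{j>k}\beta_j\;\big(\|y^*Y_k\|^2-\|y^*X\|^2\big)\leq5\max_{j>k}\beta_j\;\E(1-a_k^2)\lesssim\eps^2,
\]
which is (\ref{stat:eq}).

In the small case, fix $y\in V_k$ and $t$ as in (\ref{stat:eq}). Put
\[
G=y^*X+t,\qquad G_j=y^*X_j+t,\qquad e_j=\E\big[(\Pi_j^\perp X-c_j)\,G\big].
\]
We have $e_N=0$ and must show that $|e_k|\lesssim\eps$. For $l\geq0$ consider the block from order $D=\min(N,k+2^{l+1}-1)$ to order $d=k+2^l-1$, as long as $d<N$. By (\ref{beta:eq}), in this block $\beta_j\lesssim2^{-l}\eps$ and $\sum_j\beta_j\lesssim\eps$. Put $s_l=1-r_d^2/r_D^2$. Both $\sum_ls_l$ and $\sum_{j>k}\sin^2\varphi_j$ are at most $-\log r_k^2\lesssim1$.

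Let $x\in V_D\cap V_d^\perp$ be a unit vector, and use the notation of Theorem \ref{pyth:thm} with $z=x$. Then $F_d=0$ and
\[
\Xi:=5\sum_{j=d+1}^D\beta_jA_j^2\lesssim\eps\,(2^{-l}+s_l).
\]
By (\ref{pyth:eq}), $\|F_j\|^2\leq\Xi$ for all $j$ in the block, and $\sum_j\|F_{j-1}\sin\theta_j\|^2\leq5\Xi$. Further, $G_j-G_{j-1}=r_j(\cos\theta_j-\cos\varphi_j)\,y^*Y_{j-1}$ and $|\cos\theta_j-\cos\varphi_j|\leq|\theta_j-\varphi_j|(|\sin\theta_j|+|\sin\varphi_j|)$. So (\ref{rec:eq}) gives
\begin{multline*}
\big|F_jG_j-\cos\varphi_j\,F_{j-1}G_{j-1}-h(\varphi_j)(\theta_j-\varphi_j)G_{j-1}\big|\\
\lesssim|\theta_j-\varphi_j|\,(|\sin\theta_j|+|\sin\varphi_j|)\,|F_{j-1}|+A_j(\theta_j-\varphi_j)^2 .
\end{multline*}
The third term on the left has mean zero by (\ref{normal:eq}). Summing over the block and using the Cauchy--Schwarz inequality, we obtain $|\E F_DG_D|\lesssim\sqrt{\eps\,\Xi}$.

Now $x^*(X-c_d)=a_DF_D+(a_D-r_D)\,x^*g_D$. Here $|a_DG-r_DG_D|\lesssim\delta_D$ and $|x^*g_D|^2\leq s_l$, and (\ref{radial:eq}) gives $|\E[(a_D-r_D)G]|\lesssim|e_D|+\eps$. Hence
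\[
|x^*e_d|\lesssim\sqrt{\eps\,\Xi}+\sqrt{s_l}\,(|e_D|+\eps).
\]
Since $e_d$ is the orthogonal sum of $e_D$ and a vector in $V_D\cap V_d^\perp$,
\[
|e_d|^2\leq(1+Cs_l)\,|e_D|^2+C\eps^2(2^{-l}+s_l).
\]
Iterating over $l$ yields $|e_k|\lesssim\eps$.\qed

\subsection{Proof of Proposition \ref{stab:prop}}

In this subsection constants may depend on $k,\alpha,\gamma$. Put $w_j=\|\Pi_U\Pi_j^\perp X\|$, so that $w_N=0$. Let $k\leq d<N$ and suppose that $w_j^2\leq\nu$ for all $j>d$. We show that, with constants independent of $d$,
\begin{equation}\label{stab:eq}
|\Pi_Ux|^2+|x^*c_d|^2+\|x^*X\|^2\lesssim\nu\qquad\mbox{for all unit vectors }x\perp V_d .
\end{equation}
Given (\ref{stab:eq}), every unit vector $u\in U$ satisfies $|\Pi_d^\perp u|^2\lesssim\nu$, hence $\|u^*\Pi_d^\perp X\|^2\lesssim\nu^2$. Summing over an orthonormal basis of $U$ gives $w_d^2\lesssim\nu^2$, so $w_d^2\leq\nu$ if $\nu$ is small enough. By downward induction, (\ref{stab:eq}) and $w_d\lesssim\nu$ then hold for $d=k$.

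\textbf{Residual variances.} Let $j>d$. Since $a_j\geq|\Pi_UX|-|\Pi_U\Pi_j^\perp X|$, we have $\Prb(a_j<\alpha/2)\lesssim\nu$. Let $\nu=\nu_1\geq\nu_2\geq\dots$ be the eigenvalues of $\Pi_U^\perp\Gamma\Pi_U^\perp$, which sum to at most one, and let $i=\lfloor(j-k)/2\rfloor$. The space $V_j$ contains at least $(j-k)/2$ orthonormal vectors that are orthogonal to $U$ and to $i$ leading eigenvectors of that matrix. Averaging (\ref{eig:eq}) over them, as in Lemma \ref{step:lem}, gives
\[
\beta_j\lesssim\nu_{i+1}+\frac\nu{j-k}.
\]
For $j>n$, the space $V_j$ contains a null vector of $\Gamma$, so $\beta_j=0$. Therefore $\max_{j>d}\beta_j\lesssim\nu$ and $\sum_{j>d}\beta_j\lesssim1+\nu\log(2n)\lesssim1$.

\textbf{Showing (\ref{stab:eq}).} Use the notation of Theorem \ref{pyth:thm} with $z=x$ and $D=N$. Put $t_j=x^*g_j$ and $u_j=\Pi_U\Pi_jx$, so that $t_d=0$ and $|t_j|\leq1$. For $j>d$,
\[
|F_j|\geq a_j|F_j|=|(\Pi_jx)^*X-t_ja_j| .
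\]
Here $(\Pi_jx)^*X$ differs from $u_j^*X$ by at most $\sqrt\nu$ in the norm $\|\cdot\|$, and $a_j$ is within $|\Pi_U\Pi_j^\perp X|$ of the interval $[|\Pi_UX|,1]$. For $a$ in that interval,
\[
|u_j^*X-t_ja|\geq\alpha\min_{1\leq w\leq1/\alpha}|u_j^*Y^\circ-t_jw| .
\]
So (\ref{nondeg:eq}), followed by (\ref{pyth:eq}) for the block from $j$ to $d$, gives
\[
|u_j|^2+t_j^2\lesssim\|F_j\|^2+\nu\lesssim\nu+\sum_{l=d+1}^j\beta_l\,t_{l-1}^2 .
\]
Since $\sum_l\beta_l\lesssim1$, the discrete Gronwall lemma shows that $t_j^2\lesssim\nu$ for all $j$. Then also $|u_j|^2+\|F_j\|^2\lesssim\nu$. For $j=N$ we have $u_N=\Pi_Ux$, $t_N=x^*c_d$ and $F_N=x^*X-t_N$. This proves (\ref{stab:eq}).

\textbf{The similarity.} As $\dim V_k=\dim U$ and $c_k\perp V_k$, (\ref{stab:eq}) for $d=k$ gives
\[
\|\Pi_k-\Pi_U\|_\op^2\lesssim\nu,\qquad1-r_k^2=|c_k|^2\lesssim\nu,\qquad|\Pi_Uc_k|\lesssim\nu .
\]
Let $O$ be the isometric factor in the polar decomposition of $\Pi_U|_{V_k}$. The singular values of this map are $1-O(\nu)$, so $\|\Pi_U|_{V_k}-O\|_\op\lesssim\nu$. The two uniform bounds of the proposition follow. Moreover, $\|O\Pi_kX-\Pi_UX\|\lesssim\nu+w_k\lesssim\nu$. Finally, $\iota(X_k)=OY_k$ is the normalization of $O\Pi_kX$, so
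\[
|\iota(X_k)-Y^\circ|\leq\frac2\alpha\,|O\Pi_kX-\Pi_UX| .
\]
This gives the remaining bound.\qed

\end{document}
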